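\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\H{{\cal H}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\pa{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\qed{\hfill$\Box$\bigskip}
\def\nd{\noindent Proof. }
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\begin{center}\Large\textbf{Sliding length and Steiner minimal trees for regular simplices in all dimensions}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\centerline{\large\textbf{Abstract.}}
We determine the shortest connected set containing the vertices of a regular simplex, in every dimension. It is unique up to the symmetries of the simplex, and it has the topology conjectured by Smith in 1992, after the work of Chung and Gilbert of 1976. The same topology stays optimal when the vertices slide along the coordinate axes, as long as their distances to the origin differ by a factor less than $\sqrt2$. As a consequence, we disprove the conjecture that a regular simplex has the least Steiner ratio among all sets with the same number of points.

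\section{Introduction}

This article solves the Steiner problem for the vertices of a regular simplex of arbitrary dimension.

The Steiner problem asks for the shortest connected set that contains a given finite subset of $\R^n$. It is the 1-dimensional counterpart of Plateau's problem for sets. The local structure of a solution is classical (see Gilbert and Pollak \cite{GP}): it is a tree of segments, which meet by threes at $120^\circ$ away from the given points. Once the topology of the tree is chosen, the problem is convex. So the difficulty is to choose the topology. This is NP-hard already in the plane \cite{GGJ}, and in high dimension even the length is hard to approximate \cite{Ba}.

The first configuration to look at in high dimension is the regular simplex, say the standard basis $e_1,\dots,e_N$ of $\R^N$. Chung and Gilbert \cite{CG} constructed candidates for certain values of $N$. Smith (\cite{Sm}, Conjecture 2) extended their conjecture to all $N$, and checked it by computer for small $N$. The conjectured topology, which we call $\tau_N$, is the binary tree with $N$ leaves that is filled level by level and from left to right, with its root suppressed. The closest work to ours is that of Fleischmann, Gamboa, Karthik, Mat\v ejka and Petr \cite{FG}. They proved structural properties of the optimal trees, and constructed candidate trees with this topology. To our knowledge, optimality had been established in the literature only for finitely many $N$.

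A related question concerns the Steiner ratio of a finite set, that is, the length of its Steiner minimal tree divided by that of its minimal spanning tree. Gilbert and Pollak expected the regular simplex to have the least ratio among all finite subsets of a space of given dimension. This fails in dimension 3 and higher \cite{Sm,DS}, but the counterexamples have more points than the simplex. It was therefore conjectured in \cite{FG} (Conjecture 1.2, ``Simplex is the best'') that the regular simplex has the least ratio among sets with the same number of points. A special case, for sets associated with graphs, is proved in \cite{Wo}, Section 4.2.

Our results are the following.

We prove Smith's conjecture for all $N$ (Corollary \ref{smith}).

More generally, we find the Steiner minimal tree of the points $\sqrt{q_i}\,e_i$ whenever $q_1\le\dots\le q_N<2q_1$. Its topology is $\tau_N$, and the points are attached to the leaves in the order of the $q_i$ (Theorem \ref{main}).

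We deduce that the ``Simplex is the best'' conjecture fails for $2^k+1$ points, for every $k\ge11$ (Theorem \ref{best}).

Here are the ideas of the proof. There is a resemblance to Liang's work on sliding stability \cite{Li}. She shows that the minimal cones of $\R^3$ stay minimal when their boundary is allowed to slide along suitable walls, and this stronger property is what permits to treat the parts of a set separately. For the $\mathbb Y$ cone (\cite{Li}, Theorem 5.2) the proof comes down to a triple junction whose three ends slide on three segments. We use no theorem from \cite{Li}, but sliding ends appear here too, at every junction of a tree. Each pair of neighboring ends is replaced by one end, which is free to slide on the segment between them, at a price given by Melzak's construction \cite{Me}. This defines a \emph{sliding length} for each topology. The sliding ends remain orthogonal to each other, so the rest of the tree sees a whole branch through one number, its weight.

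The main step is to show that exchanging two badly ordered branches decreases the sliding length. The two branches interact through the unknown part of the tree that lies between them. We remove this interaction with a maximum principle (Lemma \ref{dec}), and what is left is an inequality at one junction. The passage from an exchange property to the tree $\tau_N$ follows a known pattern: see Gallager \cite{Ga} for Huffman codes, and Sz\'ekely, Wang and Wu \cite{SWW} for sums of distances between leaves. Finally we check that the best topology gains nothing from sliding: its sliding length is the length of a true network.

Section 2 contains the definitions and the study of one junction. Section 3 gives the properties of the sliding length, and Section 4 the two exchange inequalities. In Section 5 we prove the results stated above.

\section{Definitions and preliminaries}

\subsection{Notation}

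$[A,B]$ is the segment between $A$ and $B$, and $\H^1$ is the length;

$L(Z)$ is the least length of a compact connected set containing the finite set $Z$, and a set that achieves it is a Steiner minimal tree for $Z$;

For $a,b>0$ and $\theta\in[0,1]$,
\be \g(a,b,\theta)=\sqrt{(a+b)(1-\theta+\theta^2)},\qquad \mu(a,b,\theta)=\theta^2a+(1-\theta)^2b.\ee

We use the envelope theorem in the following form \cite{Da}. If $f(q,\theta)$ is smooth and has, for each $q$, a unique minimizer $\theta(q)$ in a fixed compact set, then $\min_\theta f(q,\theta)$ is $C^1$, with derivative $\pa_qf(q,\theta(q))$.

\subsection{Steiner trees and topologies}

\begin{defn}A topology is a finite tree whose vertices have degree 1 (leaves) or 3 (inner vertices). An edge is inner if both its ends are. If $uv$ is an edge, the branch $uv$ is the component containing $v$ after this edge is removed. We say that this branch is seen from $u$.

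For $N\ge2$, $\tau_N$ is the topology with vertices $2,3,\dots,2N-1$, in which $2$ is joined to $3$, and each $i<N$ is joined to $2i$ and $2i+1$. Its leaves are $N,\dots,2N-1$.
\end{defn}

\begin{thm}[cf. \cite{GP}, Sections 3 and 4]\label{gp} Every finite set $Z\subset\R^n$ has a Steiner minimal tree. Such a set is a finite tree of segments, contained in the convex hull of $Z$. Adjacent edges make angles of at least $120^\circ$. Each vertex outside $Z$ has three edges, which are coplanar and make angles of $120^\circ$. The tree is determined by its combinatorial type, together with the assignment of the points of $Z$ to its vertices.
\end{thm}

Suppose that $Z$ consists of pairwise orthogonal non-zero vectors $A_i$. Then $\langle A_j-A_i,A_k-A_i\rangle>0$ for $j,k\ne i$. Two edges at $A_i$ would therefore make an acute angle. Hence a Steiner minimal tree for $Z$ has a topology in the above sense, and its leaves are the $A_i$.

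\subsection{One triple junction}

For $x_1,x_2,x_3>0$ set
\be\label{S}\s=\sqrt{\frac{x_1x_2+x_2x_3+x_3x_1}3},\qquad S(x_1,x_2,x_3)=\sqrt{x_1+x_2+x_3+3\s}.\ee

\begin{lem}\label{one}The function $\theta\mapsto\g(x_1,x_2,\theta)+\sqrt{\mu(x_1,x_2,\theta)+x_3}$ is strictly convex. Its minimum is $S(x_1,x_2,x_3)$, attained at
\be\label{theta}\theta(x_1,x_2;x_3)=\frac{x_2+\s}{x_1+x_2+2\s}.\ee
At this point $\mu$ takes the value
\be\label{m} m(x_1,x_2;x_3)=\frac{x_1x_2}{x_1+x_2}+\frac{(x_1-x_2)^2}{x_1+x_2}\Big(\frac{\s}{x_1+x_2+2\s}\Big)^2.\ee
\end{lem}

\nd Take orthogonal vectors $M_i$ with $|M_i|^2=x_i$. Set $p=x_1+x_2$ and $M(\theta)=\theta M_1+(1-\theta)M_2$. In the plane of the triangle $M_1M_2M_3$, let $E$ be the apex of the equilateral triangle built on $[M_1,M_2]$ on the side opposite to $M_3$. Our function is $|E-M(\theta)|+|M(\theta)-M_3|$, which is strictly convex.

The point $E$ projects on the line $M_1M_2$ at $\theta=\frac12$, and lies at distance $\sqrt{3p}/2$ from it. The point $M_3$ projects at $\theta=x_2/p$, and lies at distance $\s\sqrt{3/p}$. So $[E,M_3]$ has length $S$, and crosses the line at the parameter (\ref{theta}). Finally $\mu=x_1x_2/p+p(\theta-x_2/p)^2$, which gives (\ref{m}).\qed

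\begin{rem}\label{fermat}The triangle $M_1M_2M_3$ is acute. By the classical theorem of Torricelli and Simpson, $[E,M_3]$ and the two analogous segments pass through its Fermat point $P$, and $\sum_i|P-M_i|=S$. By (\ref{theta}), the barycentric coordinates of $P$ are
\be\label{bar} t_i=\frac{(x_i+\s)^{-1}}{\sum_j(x_j+\s)^{-1}}.\ee
\end{rem}

For $\{i,j,k\}=\{1,2,3\}$, write
\be m_i=m(x_j,x_k;x_i),\qquad h_i=2x_i+\frac{3\s(x_i+\s)^2}{x_iS^2}.\ee
Set also $E_{il}=\pa\log m_i/\pa\log x_l$ for $1\le i,l\le3$. Since $S$ is symmetric, Lemma \ref{one} and the envelope theorem give
\be\label{dS}\pa_iS=\frac1{2\sqrt{x_i+m_i}}.\ee

\begin{lem}\label{ela}For $\{i,j,k\}=\{1,2,3\}$ we have
\be E_{ii}\ge0,\qquad E_{ij}>0,\qquad E_{ii}+E_{ij}+E_{ik}=1,\qquad \frac{E_{ij}}{E_{ik}}=\frac{h_k}{h_j}.\ee
In particular,
\be\label{half}\tfrac12\min(a,b)\le m(a,b;c)\le\tfrac12\max(a,b),\ee
with strict inequalities when $a\ne b$.
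\end{lem}

\nd The right-hand side of (\ref{m}) is nondecreasing in $\s$, so $E_{ii}\ge0$. The sum is 1 because $m$ is homogeneous of degree 1.

Set $F=S^2$. We have $\pa_1F=1+(x_2+x_3)/2\s$, and $(x_2+x_3)(x_1+x_2)=x_2^2+3\s^2$. By homogeneity it is enough to work at a point where $\s=1$. There
$$\pa_1\pa_3F=\frac{3-x_2^2}{12},\qquad 4\,\pa_1F\,\pa_3F=2F+(x_2+1)^2.$$
Hence
$$-4S^3\,\pa_1\pa_3S=\pa_1F\,\pa_3F-2F\,\pa_1\pa_3F=\frac{(x_2+1)^2}4+\frac{Fx_2^2}6=\frac F{12}\,x_2h_2.$$
We differentiate (\ref{dS}) for $i=3$, and get $x_1\pa_1m_3=Kx_1x_2h_2$, with $K=(x_3+m_3)^{3/2}/(12S)$. In the same way $x_2\pa_2m_3=Kx_1x_2h_1$. This gives the positivity and the ratio. Finally (\ref{half}) follows from the strict monotonicity, since $m(a,a;c)=a/2$.\qed

\begin{lem}\label{tri}If $\frac12\le x_1/x_2\le2$, then $h_3>\dfrac{h_1h_2}{h_1+h_2}$ for every $x_3>0$.
\end{lem}

\nd We may suppose that $x_2\le x_1\le 2x_2$ and $\s=1$. Then $x_1x_2+x_2x_3+x_3x_1=3$, so $x_1+x_2+x_3\ge3$, and
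\be h_i=(2+\lambda)x_i+2\lambda+\frac\lambda{x_i},\qquad\mbox{where }\lambda=\frac3{S^2}\le\frac12.\ee

$1^\circ$ Suppose that $x_3\ge x_2$. Then $3\le5x_2x_3$, and therefore
$$h_3-h_2=(x_3-x_2)\Big(2+\lambda-\frac\lambda{x_2x_3}\Big)\ge0.$$
This is enough.

$2^\circ$ Suppose that $x_3<x_2$, and set $p=x_1+x_2$. Then $1\le x_1x_2<3$ and $x_1x_2\ge2p^2/9$, so $2\le p\le\frac{15}4$. On this interval
$$x_1+x_2+x_3=p+\frac{3-x_1x_2}p\le\frac{7p}9+\frac3p<4.$$
Thus $\lambda>\frac37$, and $h_3\ge2\lambda+2\sqrt{\lambda(2+\lambda)}>2+2\lambda$. On the other hand,
$$h_1+h_2\le2p+\lambda\Big(4+p+\frac9{2p}\Big)\le\frac{15}2+9\lambda\le8+8\lambda.$$
Hence $h_3>(h_1+h_2)/4\ge h_1h_2/(h_1+h_2)$.\qed

\section{The sliding length}

In this section $\tau$ is a topology, and each leaf $v$ carries a number $q_v>0$, called its datum.

\subsection{Definition, and comparison with the length}

Fix an edge $uu'$ of $\tau$ as a root. Each inner vertex $v$ then has two children $v',v''$, namely its neighbors away from the root edge. Given parameters $\theta_v\in[0,1]$ at the inner vertices, define from the leaves upwards
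\be x_v=q_v\mbox{ if $v$ is a leaf},\qquad x_v=\mu(x_{v'},x_{v''},\theta_v)\mbox{ if $v$ is inner}.\ee

\begin{defn}The sliding length of $\tau$ is
\be\label{ell}\ell(\tau)=\min_\theta\Big\{\sum_{v\ {\rm inner}}\g(x_{v'},x_{v''},\theta_v)+\sqrt{x_u+x_{u'}}\Big\}.\ee
\end{defn}

This does not depend on the root edge. Indeed, if $u$ is inner, $\theta_u$ occurs in only two terms. By Lemma \ref{one}, minimizing in $\theta_u$ replaces these terms by the value of $S$ at the three numbers $x_v$, $v$ adjacent to $u$. The resulting expression is the same for the three edges at $u$.

\begin{pro}\label{low}Let $Z$ be a finite set of at least two pairwise orthogonal non-zero vectors. Let $\tau$ be the topology of a Steiner minimal tree for $Z$, with the datum $|A|^2$ at each leaf $A$. Then $L(Z)\ge\ell(\tau)$.
\end{pro}

\nd Consider any realization of a topology by segments of positive length, with angles of $120^\circ$, and with pairwise orthogonal non-zero leaves. We show by induction that the sum of the lengths of its edges is one of the values in (\ref{ell}). This is clear for one edge.

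Otherwise, take an inner vertex $P$ whose children $A,B$ are leaves, and let $P'$ be its third neighbor. In the plane $ABP$, let $E$ be the apex of the equilateral triangle built on $[A,B]$ on the side opposite to $P$. The points $A,P,B,E$ lie on a circle. Hence $[P,E]$ bisects the angle $APB$, and $|P-A|+|P-B|=|P-E|$ by Ptolemy's theorem. Let $M=\theta A+(1-\theta)B$ be the point where $[P,E]$ crosses $[A,B]$. Then $P\in[M,P']$, and the three edges at $P$ have total length
$$|E-M|+|M-P'|=\g(|A|^2,|B|^2,\theta)+|M-P'|.$$
We replace them by $[M,P']$. The new leaf $M$ is orthogonal to the other leaves, $|M|^2=\mu(|A|^2,|B|^2,\theta)$, and the angles at $P'$ have not changed. So the induction applies.\qed

\subsection{The weights of the branches}

\begin{pro}\label{wei}$1^\circ$ There is a unique family of positive numbers $x_{uv}$, called the weights of the branches $uv$, such that $x_{uv}=q_v$ when $v$ is a leaf, and
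\be\label{sys} x_{uv}=m(x_{vv'},x_{vv''};x_{vu})\ee
when $v$ is inner, with neighbors $u,v',v''$.

$2^\circ$ (Maximum principle.) If two families of data satisfy $\tilde q\le\lambda q$ at all leaves, then their weights satisfy $\tilde x\le\lambda x$ on all branches.

$3^\circ$ For each root edge, the minimizer in (\ref{ell}) is unique. For this minimizer, $x_v$ is the weight of the branch formed by $v$ and its descendants, and $\theta_v$ is given by (\ref{theta}) applied to the three weights seen from $v$.

$4^\circ$ The sliding length is a $C^1$ function of the data. If the leaf $v$ is adjacent to $u$, then
\be\label{dl}\frac{\pa\ell(\tau)}{\pa q_v}=\frac1{2\sqrt{q_v+x_{vu}}}.\ee
\end{pro}

\nd We first prove $2^\circ$ for any two positive solutions $x,\tilde x$. Let $\rho$ be the largest ratio $\tilde x_{uv}/x_{uv}$. Suppose that it is attained on a branch $uv$ with $v$ inner. By Lemma \ref{ela},
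$$\rho x_{uv}=m(\tilde x_{vv'},\tilde x_{vv''};\tilde x_{vu})\le m(\rho x_{vv'},\rho x_{vv''};\rho x_{vu})=\rho x_{uv}.$$
Since $m$ is strictly increasing in its first variable, $\rho$ is also attained on the smaller branch $vv'$. We end at a leaf, so $\rho\le\lambda$. The uniqueness in $1^\circ$ follows.

Now take any minimizer for some root edge, and let $u$ be an inner end of this edge. Then $\theta_u$ is the minimizer of Lemma \ref{one}. Move the root to another edge at $u$, choose the new $\theta_u$ by Lemma \ref{one}, and keep the other parameters. As we saw after (\ref{ell}), this gives a minimizer for the new root. Moving in this way away from the first root, we get a minimizer for each edge, and we use it to define the weights of the two branches of that edge.

The minimizers attached to the three edges at an inner vertex $v$ differ only at $v$. So they give the same values to the three branches seen from $v$, and (\ref{sys}) holds by Lemma \ref{one}. This proves the existence in $1^\circ$. It also proves $3^\circ$, because we started from an arbitrary minimizer and the weights are unique.

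For $4^\circ$, take $uv$ as the root. Then $q_v$ occurs only in the last term of (\ref{ell}), and we apply the envelope theorem.\qed

\begin{rem}\label{freeze}Let $\cal B$ be a branch, and let $\theta$ be parameters at its inner vertices. Denote by $\Gamma(\theta)$ the sum of the terms $\g$ of these vertices, and by $x(\theta)$ the value obtained at the top of $\cal B$. Let $\tau[x]$ be the tree in which $\cal B$ is replaced by a leaf with datum $x$. Taking the edge of $\cal B$ as the root, we get
\be\label{cut}\ell(\tau)=\min_\theta\{\Gamma(\theta)+\ell(\tau[x(\theta)])\}.\ee
At the minimum, $x(\theta)$ is the weight of $\cal B$. For this datum the weights of $\tau[x]$ are the same as in $\tau$, by uniqueness.

Consequently, to show that an exchange of branches decreases $\ell$, we may first replace any disjoint branches that are kept intact by leaves carrying their weights. Indeed, with the same parameters, (\ref{cut}) gives an equality before the exchange and an upper bound after it.
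\end{rem}

\subsection{Sliding two leaves separately}

For $z>0$ set
\be g_z(s)=\int_0^s\frac{dt}{2\sqrt{t+z/t}}.\ee

\begin{lem}\label{dec}Let $v,w$ be two leaves of $\tau$, with data $\a,\b$. Let $X,Y$ be the weights of the branches seen from $v$ and from $w$, and set $z=\a X$, $z'=\b Y$. Denote by $W(\a',\b')$ the sliding length when these two data are changed to $\a',\b'$. Then for all $\a',\b'>0$,
\be W(\a',\b')-W(\a,\b)\le[g_z(\a')-g_z(\a)]+[g_{z'}(\b')-g_{z'}(\b)].\ee
\end{lem}

\nd Set $\Delta(\xi,\eta)=g_z(\a e^\xi)+g_{z'}(\b e^\eta)-W(\a e^\xi,\b e^\eta)$. We have to show that $\Delta(\xi,\eta)\ge\Delta(0,0)$.

Let $X(\xi,\eta)$ be the weight seen from $v$ for the data $\a e^\xi,\b e^\eta$. By (\ref{dl}), $\pa_\xi\Delta$ has the sign of $X(\xi,\eta)-Xe^{-\xi}$. When $|\xi|\ge|\eta|$, the maximum principle gives
$$Xe^{-|\xi|}\le X(\xi,\eta)\le Xe^{|\xi|},$$
and hence $\xi\,\pa_\xi\Delta\ge0$. In the same way, $\eta\,\pa_\eta\Delta\ge0$ when $|\eta|\ge|\xi|$.

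Join $(0,0)$ to $(\xi,\eta)$ by the path obtained by truncating both coordinates to $[-t,t]$, $t\ge0$. On this path a coordinate moves only when its modulus is the largest one, and it moves away from 0. So $\Delta$ is nondecreasing along the path.\qed

\section{Exchange of branches}

Let $v,w$ be two distinct inner vertices. Two of the branches seen from $v$ do not contain $w$; call their weights $p\ge p'$. Let $r\ge r'$ be the weights of the two branches seen from $w$ that do not contain $v$.

\begin{defn}We call $(p,p')$ and $(r,r')$ the outer pairs of $v$ and $w$. They are separated if $p'\ge r$ or $r'\ge p$.
\end{defn}

If they are not separated, then
\be\label{inter} p'<r\quad\mbox{and}\quad r'<p.\ee
We show in two situations that an exchange of branches then decreases the sliding length. The first one will provide the bounds that the second one requires.

\subsection{Adjacent junctions}

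\begin{pro}\label{adj}If $v$ and $w$ are adjacent and their outer pairs are not separated, then exchanging the branches of weights $p'$ and $r$ strictly decreases $\ell$.
\end{pro}

\nd Denote by $\ell(ab|cd)$ the sliding length of the topology with four leaves, in which the data $a,b$ are attached to one inner vertex and $c,d$ to the other. By Remark \ref{freeze} and (\ref{inter}), it is enough to prove that
\be\label{four}\ell(ab|cd)<\ell(ac|bd)\quad\mbox{when }(a-d)(b-c)>0,\ee
and to take $(a,b,c,d)=(p,r,p',r')$.

$1^\circ$ We first write $\ell$ as a maximum. (This is a form of Melzak's construction for four points in space, cf. \cite{RTW}.) Let $A,B,C,D\in\R^4$ be orthogonal, with squared norms $a,b,c,d$, and set
$$U_1=\tfrac12(A+B-C-D),\quad U_2=\tfrac12(A-B+C-D),\quad U_3=\tfrac12(A-B-C+D).$$
Take the inner edge as the root, and write the parameters as $\frac12+s$ and $\frac12+s'$. Then $\ell(ab|cd)$ is the minimum of
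$$|A-B|\sqrt{\tfrac34+s^2}+|C-D|\sqrt{\tfrac34+s'^2}+|U_1+s(A-B)-s'(C-D)|.$$
Let $f,n,n'$ be unit vectors with $n,n'\perp f$. We apply the Cauchy-Schwarz inequality to the three terms, with the vectors $\frac{\sqrt3}2n-sf$, $\frac{\sqrt3}2n'+s'f$ and $f$ respectively. The terms in $s$ and $s'$ cancel. Since $A-B=U_2+U_3$ and $C-D=U_2-U_3$, we get
\be\label{cal}\ell(ab|cd)\ge\langle f,U_1\rangle+\tfrac{\sqrt3}2\langle n+n',U_2\rangle+\tfrac{\sqrt3}2\langle n-n',U_3\rangle.\ee

Equality can be attained. Indeed, at the minimizer, which is interior, let $f$ be the direction of the vector in the third term. The derivative in $s$ vanishes, so $\langle f,A-B\rangle=-s|A-B|/\sqrt{3/4+s^2}$. This says that $A-B$ is a positive multiple of $\frac{\sqrt3}2n-sf$ for some unit vector $n\perp f$. We find $n'$ in the same way.

The vectors $\frac{\sqrt3}2(n\pm n')$ range over all orthogonal pairs in $f^\perp$ whose squared norms add up to 3. Let $\nu(k_1,k_2,k_3)$ be the sum of the singular values of the matrix with columns $\sqrt{k_i}\,U_i$. It is the maximum of $\sum\sqrt{k_i}\langle f_i,U_i\rangle$ over orthonormal triples $(f_i)$. Therefore, with all $k_i\ge0$,
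\be\label{max}\ell(ab|cd)=\max_{k_2+k_3=3}\nu(1,k_2,k_3),\qquad\ell(ac|bd)=\max_{k_1+k_3=3}\nu(k_1,1,k_3).\ee

$2^\circ$ Set $I=(a+b)(c+d)$, $J=(a+c)(b+d)$ and $K=(a+d)(b+c)$. When $k_1+k_2+k_3=4$, the elementary symmetric functions of the squared singular values are
$$s_1=a+b+c+d,\quad s_2=\tfrac14(k_2k_3I+k_1k_3J+k_1k_2K),\quad s_3=k_1k_2k_3|U_1\wedge U_2\wedge U_3|^2.$$
Since $\int_0^\infty\log(1+y^2t^{-2})\,dt=\pi y$ for $y\ge0$, we have the Coulson type formula
$$\nu=\frac1\pi\int_0^\infty\log(1+s_1t^{-2}+s_2t^{-4}+s_3t^{-6})\,dt.$$
So $\nu$ is strictly increasing in $s_2$ and in $s_3$.

Let $(1,k_2,k_3)=(1,\frac32+\delta,\frac32-\delta)$ achieve the first maximum in (\ref{max}). As a function of $\delta$, $s_3$ is nonincreasing in $|\delta|$, and $s_2$ is a concave parabola with its top at
$$\frac{K-J}{2I}=\frac{(a-b)(c-d)}{2(a+b)(c+d)}\in\Big(-\frac12,\frac12\Big).$$
Hence $|\delta|<\frac12$, that is, $k_2,k_3>1$. Now replace $(1,k_2,k_3)$ by $(k_2,1,k_3)$. This preserves $s_1$ and $s_3$, and increases $4s_2$ by
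$$k_3(k_2-1)(J-I)=k_3(k_2-1)(a-d)(b-c)>0.$$
So (\ref{four}) follows from (\ref{max}).\qed

\subsection{Junctions at any distance}

We first study one junction, with the rest of the tree replaced by the function $g_z$. Set
\be\label{Phi}\Phi(a,b,z)=\min_{\theta\in[0,1]}\{\g(a,b,\theta)+g_z(\mu(a,b,\theta))\}.\ee
This is symmetric in $a$ and $b$. By Lemma \ref{ela}, $Q\mapsto Q\,m(a,b;Q)$ is a bijection of $(0,\infty)$ with positive derivative. So the equation
\be\label{Q} Q\,m(a,b;Q)=z\ee
defines a smooth function $Q=Q(a,b,z)$, which is increasing in $z$.

\begin{lem}\label{sub}$1^\circ$ The unique minimizer in (\ref{Phi}) is $\theta(a,b;Q)$.

$2^\circ$ The derivative $\pa_a\Phi$ is decreasing in $z$. It is strictly decreasing in $b$ on $[a/2,2a]$.
\end{lem}

\nd Both $\g$ and $\mu$ have negative derivative at $\theta=0$ and positive derivative at $\theta=1$. So any minimizer $\theta_0$ is an interior critical point. Set $\mu_0=\mu(a,b,\theta_0)$ and $Q=z/\mu_0$. Then $g_z'(\mu_0)=1/(2\sqrt{\mu_0+Q})$. Hence $\theta_0$ is also a critical point of the convex function of Lemma \ref{one}, for $(x_1,x_2,x_3)=(a,b,Q)$. Thus $\theta_0=\theta(a,b;Q)$ and $\mu_0=m(a,b;Q)$, so that $Q$ solves (\ref{Q}). This proves $1^\circ$.

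We apply the envelope theorem to (\ref{Phi}) and to Lemma \ref{one}, and use (\ref{dS}):
$$\pa_a\Phi=\pa_a\g(a,b,\theta_0)+\frac{\theta_0^2}{2\sqrt{\mu_0+Q}}=(\pa_1S)(a,b,Q)=\frac1{2\sqrt{a+m_1}},$$
where $m_1=m(b,Q;a)$. This $m_1$ increases with $Q$, hence with $z$.

Now fix $a$ and $z$. By (\ref{Q}), $\pa\log Q/\pa\log b=-E_{32}/(1+E_{33})$. Lemma \ref{ela} gives $E_{32}\le h_1/(h_1+h_2)$ and $E_{12}=E_{13}h_3/h_2$. Therefore
\be\frac{d\log m_1}{d\log b}=E_{12}-\frac{E_{13}E_{32}}{1+E_{33}}\ge E_{13}\Big(\frac{h_3}{h_2}-\frac{h_1}{h_1+h_2}\Big).\ee
By Lemma \ref{tri}, this is positive when $a/2\le b\le2a$.\qed

\begin{pro}\label{far}Suppose that the outer pairs of $v$ and $w$ are not separated, and that $p\le2p'$ and $r\le2r'$. Then some exchange of two of these four branches strictly decreases $\ell$.
\end{pro}

\nd By Remark \ref{freeze} we may suppose that the four branches are leaves. Let $X$ and $Y$ be the weights of the third branches seen from $v$ and $w$, and set
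$$\a=m(p,p';X),\quad\b=m(r,r';Y),\quad z=\a X,\quad z'=\b Y.$$
The hypotheses are symmetric in $v$ and $w$, so we may suppose that $z\ge z'$. Let $\tau'$ be obtained by exchanging the leaves $p'$ and $r$.

Remove the four leaves, so that $v$ and $w$ become leaves. Let $W(\a',\b')$ be the sliding length of this tree, with the data $\a',\b'$ at $v,w$. For the data $\a,\b$, the weights seen from $v,w$ are $X,Y$, by Remark \ref{freeze}. Set $C=W(\a,\b)-g_z(\a)-g_{z'}(\b)$.

We have $Q(p,p',z)=X$ and $Q(r,r',z')=Y$. By Lemma \ref{sub} $1^\circ$, the optimal parameters of $\tau$ at $v$ and $w$ are thus also the minimizers in (\ref{Phi}). Hence
\be\label{old}\ell(\tau)=C+\Phi(p',p,z)+\Phi(r,r',z').\ee
On the other hand, $W(\a',\b')\le C+g_z(\a')+g_{z'}(\b')$ for all $\a',\b'$, by Lemma \ref{dec}. So (\ref{cut}), applied at $v$ and at $w$, gives
\be\label{new}\ell(\tau')\le C+\Phi(r,p,z)+\Phi(p',r',z').\ee
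We subtract, and get
\be\label{int}\ell(\tau')-\ell(\tau)\le\int_{p'}^r[\pa_a\Phi(a,p,z)-\pa_a\Phi(a,r',z')]\,da.\ee
Recall (\ref{inter}). For $a\in[p',r]$ and $b\in[r',p]$ we have $b\le p\le2p'\le2a$ and $a\le r\le2r'\le2b$. By Lemma \ref{sub} $2^\circ$, the integrand in (\ref{int}) is negative.\qed

\section{Steiner minimal trees for simplices}

\subsection{Orthogonal vectors of comparable lengths}

\begin{thm}\label{main}Let $N\ge2$, $0<q_1\le\dots\le q_N<2q_1$, and $Z=\{\sqrt{q_i}\,e_i:1\le i\le N\}$. Then $Z$ has a unique Steiner minimal tree, up to the permutations of coordinates that preserve $Z$. Its topology is $\tau_N$, with $\sqrt{q_i}\,e_i$ at the leaf $N-1+i$. Its length is the sliding length of $\tau_N$ for these data.
\end{thm}

\nd The case $N=2$ is trivial, so let $N\ge3$. Let $\tau$ minimize the sliding length among all topologies with $N$ leaves and all assignments of the data $q_i$ to the leaves. By (\ref{half}) and induction on the size of the branches,
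\be\label{leaf}\mbox{every branch that is not a single leaf has weight at most }q_N/2<q_1.\ee

By Proposition \ref{adj}, the outer pairs of the two ends of any inner edge are separated. Orient each inner edge towards an end whose pair is the smaller one. Since $\tau$ is a finite tree, some inner vertex $o$ has no outgoing edge. From now on we root $\tau$ at the vertex $o$. It has three children, and the other inner vertices have two. If $w$ is a child of $v$, we call $x_w:=x_{vw}$ the weight of $w$, and we set $y_w=x_{wv}$.

\begin{lem}\label{ord}$1^\circ$ Let $w$ be an inner child of $v$. Then both children of $w$ weigh at least as much as each of the two branches seen from $v$ other than $vw$. Moreover $y_w$ is at most half the weight of each child of $w$.

$2^\circ$ If $w,w'$ have the same parent, then $x_{w'}\le2x_w$.

$3^\circ$ The children of an inner vertex $w\ne o$ weigh strictly more than $w$.

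$4^\circ$ Let $v\ne w$ be inner vertices, with $w\ne o$. If $v=o$ or $x_v\le x_w$, then every child of $v$ weighs at most as much as every child of $w$.
\end{lem}

\nd $1^\circ$ The second assertion follows from the first one and (\ref{half}). The first one holds when $v=o$, by the choice of $o$. Let $v\ne o$, and suppose that $1^\circ$ is known for $v$ and its parent, so that $y_v\le x_w/2$. The outer pairs of $v$ and $w$ are separated. If the assertion failed for $w$, both children of $w$ would thus weigh at most $y_v$. Then $x_w\le y_v/2\le x_w/4$, which is absurd.

$2^\circ$ If $w$ is inner, use $1^\circ$ and (\ref{half}). If $w$ is a leaf, then $x_{w'}\le q_N<2q_1\le2x_w$.

$3^\circ$ Let $c\ge c'$ be the weights of the children. If $c=c'$, then $x_w=c'/2$. Otherwise $x_w<c/2\le c'$, by (\ref{half}) and $2^\circ$.

$4^\circ$ Suppose first that $v$ is an ancestor of $w$. Let $v'$ be the child of $v$ on the path to $w$. By $1^\circ$ and $3^\circ$, the children of $v'$ weigh at least as much as all the children of $v$. By $3^\circ$, so do their descendants.

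Otherwise, neither vertex is an ancestor of the other, again by $3^\circ$. Then the outer pairs $(p,p')$ and $(r,r')$ are the weights of the children of $v$ and $w$. They are separated, by $2^\circ$ and Proposition \ref{far}. If $p\le r'$ we are done. If $r\le p'$, then $x_w\le r/2\le p'/2\le x_v\le x_w$. By the equality case in (\ref{half}), the four weights are equal, and we are done too.\qed

Let us now identify $\tau$. Give $o$ the number 2, and number its children $3,4,5$ by nondecreasing weight. Suppose that the vertices $2,\dots,i$ are inner, and that their children have been numbered $3,\dots,2i+1$, with nondecreasing weights. If the vertex $i+1$ is inner, we number its children $2i+2,2i+3$ by nondecreasing weight. The whole list stays nondecreasing, by Lemma \ref{ord} $4^\circ$ with $v=i$ and $w=i+1$. If $i+1$ is a leaf, then so are $i+2,\dots,2i+1$, by (\ref{leaf}). In this case all the vertices are numbered, and $i+1=N$. We have proved that
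\be\label{top}\mbox{every minimizer of $\ell$ is $\tau_N$, with the data in nondecreasing order.}\ee

It remains to see that this sliding length is a true length.

\begin{lem}\label{real}$L(Z)\le\ell(\tau)$.
\end{lem}

\nd Attach a point $M_{uv}$ to each branch $uv$. If $v$ is a leaf, it is the corresponding point of $Z$. If $v$ is inner, with neighbors $u,v',v''$, set
$$M_{uv}=\theta M_{vv'}+(1-\theta)M_{vv''},\qquad\theta=\theta(x_{vv'},x_{vv''};x_{vu}).$$
Disjoint branches get orthogonal points, and $|M_{uv}|^2=x_{uv}$. For an inner vertex $v$, let $P_v$ be the Fermat point of the three points $M_{vw}$, and let $S_v$ be the value of $S$ at their weights. For a leaf $v$, let $P_v$ be the point of $Z$. The union $T$ of the segments $[P_v,P_w]$, over all edges $vw$, is connected and contains $Z$.

Let $vw$ be an inner edge, and set $D_{vw}=|M_{vw}-M_{wv}|=\sqrt{x_{vw}+x_{wv}}$. By Remark \ref{fermat},
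$$P_v=tM_{vw}+(1-t)M_{wv},\qquad P_w=t'M_{wv}+(1-t')M_{vw},$$
where $t$ and $t'$ are the coordinates (\ref{bar}) of $M_{vw}$ at $v$ and of $M_{wv}$ at $w$. We claim that
\be\label{tt} t+t'<1.\ee
Say that $w$ is a child of $v$. Let $c\ge c'$ be the weights of the children of $w$, and let $\s,\s'$ be the values of $\s$ at $v,w$. Note that $cc'<3\s'^2$. By Lemma \ref{ord} $1^\circ$ and (\ref{half}), the two other weights seen from $v$ are at most $2x_w$.

Suppose first that one of them is at most $x_w$. Then $1/t\ge1+1+\frac12$, so $t\le\frac25$. Normalize so that $\s'=1$. Since $cc'<3$, we have $4+c+c'\ge4+2\sqrt{cc'}>2cc'$. This is equivalent to $\frac1{1+c}+\frac1{1+c'}>\frac23$. Hence $1/t'>\frac53$, and (\ref{tt}) holds.

Suppose now that both are larger than $x_w$. Then $\s\ge x_w$, so $1/t\ge1+\frac23+\frac23$ and $t\le\frac37$. Moreover $y_w\ge x_w/2\ge c'/4\ge c/8$, and $\s'>c/\sqrt6>2c/5$. Thus $8y_w+5\s'>3c$, that is, $(y_w+\s')/(c+\s')>\frac38$. Hence $1/t'>1+\frac38+\frac38$, so $t'<\frac47$, and (\ref{tt}) holds again.

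By (\ref{tt}),
$$|P_v-P_w|=(1-t-t')D_{vw}=|P_v-M_{vw}|+|P_w-M_{wv}|-D_{vw}.$$
We sum over all the edges and use Remark \ref{fermat}:
\be\H^1(T)\le\sum_{v\ {\rm inner}}S_v-\sum_{vw\ {\rm inner}}D_{vw}.\ee
The right-hand side is $\ell(\tau)$. To see this, take the edge of a leaf as the root in (\ref{ell}). By Lemma \ref{one}, the term $\g$ of an inner vertex $v$ is $S_v-\sqrt{x_{uv}+x_{vu}}$, where $u$ is the neighbor of $v$ in the direction of this leaf.\qed

Now let $\tau^*$ be the topology of any Steiner minimal tree for $Z$. By Proposition \ref{low} and Lemma \ref{real},
$$L(Z)\ge\ell(\tau^*)\ge\ell(\tau)\ge L(Z).$$
So $\tau^*$ minimizes $\ell$, and (\ref{top}) applies to it. This fixes the assignment of the points to the leaves, up to permutations of points with equal $q_i$. The uniqueness follows from Theorem \ref{gp}, and Theorem \ref{main} is proved.\qed

\subsection{Regular simplices}

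Set $L_N=L(\{e_1,\dots,e_N\})$ and $\kappa=\frac{\sqrt3}{2\sqrt2-1}=0.9472\dots$. Note that
\be\label{kap}\kappa\Big(2-\frac1{\sqrt2}\Big)=\sqrt{\frac32}.\ee

\begin{cor}[Smith's conjecture]\label{smith}For every $N\ge2$, the regular simplex with $N$ vertices has a unique Steiner minimal tree up to its symmetries, and the topology of this tree is $\tau_N$. Moreover $L_{2N}=N\sqrt{3/2}+L_N/\sqrt2$. In particular,
\be\label{pow} L_N=\kappa N-(2\kappa-\sqrt2)\sqrt{2/N}\quad\mbox{when $N$ is a power of 2.}\ee
\end{cor}

\nd Take all $q_i=1$ in Theorem \ref{main}. The tree $\tau_{2N}$ is obtained from $\tau_N$ by attaching two new leaves to each leaf. At each of these $N$ junctions the optimal parameter is $\frac12$, the term $\g$ is $\sqrt{3/2}$, and the weight is $\frac12$. Since $\ell$ is homogeneous of degree $\frac12$ in the data, the recurrence follows from Remark \ref{freeze}. By (\ref{kap}) it reads $L_{2N}-2\kappa N=(L_N-\kappa N)/\sqrt2$, and $L_2=\sqrt2$.\qed

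\subsection{The regular simplex does not always have the least ratio}

\begin{thm}\label{best}Let $N=2^k$ with $k\ge11$. Then some set of $N+1$ points of $\R^N$ has a strictly smaller Steiner ratio than the regular simplex with $N+1$ vertices.
\end{thm}

\nd The Steiner ratio of $\{e_1,\dots,e_N\}$ is $L_N/(\sqrt2(N-1))$. If we add a point close enough to $e_1$, both lengths, and hence the ratio, change as little as we wish. So it is enough to prove that $L_N/(N-1)<L_{N+1}/N$, or equivalently that
\be\label{goal} L_{N+1}-L_N>\frac{L_N}{N-1}.\ee

Let $f(s)$ be the sliding length of $\tau_N$, with datum $s$ at the leaf $N$ and datum 1 at the other leaves. The tree $\tau_{N+1}$ is obtained by attaching two leaves to this leaf. By Theorem \ref{main} and Remark \ref{freeze},
\be L_N=f(1),\qquad L_{N+1}=\sqrt{3/2}+f(1/2).\ee
Let $X(s)$ be the weight seen from the leaf $N$. The neighbor of this leaf sees two leaves and a third branch, whose weight we call $Y(s)$. Then
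$$X(s)=m(1,Y(s);s),\qquad f'(s)=\frac1{2\sqrt{s+X(s)}}.$$

The automorphisms of $\tau_N$ act transitively on its leaves. So Euler's identity and (\ref{dl}) give $L_N=N/\sqrt{1+X(1)}$. By (\ref{pow}), $L_N<\kappa N$, and hence $X(1)>\kappa^{-2}-1>0.114$. The same argument for $\tau_{N/2}$, with all data equal to $\frac12$, gives $Y(1)>0.057$.

For $s\le1$, the maximum principle gives $X(s)\ge sX(1)$ and $Y(s)\ge sY(1)$. The first bound yields $f'(s)\le\kappa/(2\sqrt s)$. When $s\le\frac23$, the second one yields
$$X(s)\ge s\,m(\tfrac32,0.057;1)>0.13\,s,$$
because $m(\frac32,0.057;1)=0.134\dots$ by (\ref{m}). For these $s$ we thus have $f'(s)\le(\kappa-0.006)/(2\sqrt s)$. Since $\sqrt{2/3}-\sqrt{1/2}>0.1$, we obtain
$$f(1)-f(1/2)\le\kappa\Big(1-\frac1{\sqrt2}\Big)-0.0006.$$
By (\ref{kap}), and since $N\ge2048$,
$$L_{N+1}-L_N\ge\kappa+0.0006>\kappa+\frac\kappa{N-1}>\frac{L_N}{N-1}.$$
This is (\ref{goal}).\qed

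\begin{rem}We did not look for the least number of points for which the conjecture of \cite{FG} fails.
\end{rem}

\end{document}
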